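# Linear groups, general position, and idempotent generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a group of invertible $n\times n$ matrices. Araújo and Cameron asked when the semigroup $\langle G,t\rangle\setminus G$ is generated by its idempotents for every singular matrix $t$. We answer this for all linear algebraic groups over an algebraically closed field, in any characteristic.

We also let $t$ range over the matrices of one rank $k$, with $2\le k\le n-2$. The property then holds exactly when the identity component of $G$ is irreducible and its Borel subgroup fixes a unique $k$-dimensional subspace. We list these groups in characteristic zero. Exceptional groups occur only when $\min(k,n-k)\le6$.

For subgroups of $GL_n(p)$ of large projective order, with $p$ prime and $n$ composite, the property holds for every singular $t$ exactly when $G$ contains $SL_n(p)$, $Sp_n(p)$ or $\Omega_n^-(p)$. In prime dimension a cyclic group can have it.

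## 1 Introduction

Let $V$ be a vector space of dimension $n\ge2$ over a field $K$, and let $G\le GL(V)$. For a singular linear map $t$, write $\langle G,t\rangle$ for the semigroup generated by $G$ and $t$.

For $0<k<n$, say that $G$ has the *$k$-id property* if $\langle G,t\rangle\setminus G$ is generated by its idempotents for every $t$ of rank $k$. It has the *id property* if this holds for all $k$. It has the *$k$-ut property* if every subspace of dimension $k$ has a $G$-translate complementary to any given subspace of codimension $k$.

These are the linear versions of properties of permutation groups studied by Araújo and Cameron [2]. The sixth of their closing problems asks for the linear groups with the id property, and that problem is the subject of this paper.

By an *algebraic group* we mean a Zariski-closed subgroup $G$ of $GL(V)$, where $K$ is algebraically closed of characteristic $p\ge0$. Its identity component is $G^\circ$.

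**Theorem 1.1.** *An algebraic group $G$ has the id property if and only if the derived group of $G^\circ$ is one of the following:*

1. *$SL_n$ or $Sp_n$;*
2. *$SO_n$, with $n$ odd and $p\ne2$;*
3. *$G_2$, with $n=7$ and $p\ne2$, or $n=6$ and $p=2$;*
4. *the image of $SL_2$ on the $(n-1)$th symmetric power of its natural module, with $p=0$ or $p\ge n$.*

We deduce this from a result about a single rank.

**Theorem 1.2.** *Let $G$ be an algebraic group and $2\le k\le n-2$. The following are equivalent:*

1. *$G$ has the $k$-id property;*
2. *$G^\circ$ has the $k$-id property;*
3. *$G^\circ$ has the $k$-ut property;*
4. *$G^\circ$ is irreducible, and a Borel subgroup of $G^\circ$ fixes exactly one subspace of dimension $k$.*

**Theorem 1.3.** *Let $G$ be an algebraic group in characteristic $0$, and $2\le k\le n/2$. Then $G$ has the $k$-id property if and only if it has the $(n-k)$-id property. This happens if and only if the derived group of $G^\circ$ is simple, acts irreducibly, and occurs with $k$ in the following table.*

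| Group and module | Values of $k$ |
|---|---|
| the groups of Theorem 1.1 | all |
| $SO_n$, $n$ even | $k<n/2$ |
| $E_8$, $n=248$ | $k\le6$ |
| $E_7$, $n=56$ | $k\le5$ |
| $G_2$, $n=14$; $F_4$, $n=26,52$; $E_6$, $n=27$; $E_7$, $n=133$; $E_8$, $n=3875$ | $k\le4$ |
| any other fundamental module at an end node of the Dynkin diagram | $k\le3$ |
| any other module whose highest weight is a multiple of a fundamental weight | $k=2$ |

The exceptional groups thus play the part taken by the Mathieu groups in [2]. The next two results concern finite groups. In them $c(n)$ is a suitable constant depending only on $n$.

**Theorem 1.4.** *Let $p$ be prime, and let $G\le GL_n(p)$ have image of order greater than $c(n)$ in $PGL_n(p)$. If $n$ is prime, assume that $G$ is not conjugate to a subgroup of $\Gamma L_1(p^n)$. Then $G$ has the id property if and only if it contains $SL_n(p)$, or $n\ge4$ is even and $G$ contains a conjugate of $Sp_n(p)$ or $\Omega_n^-(p)$.*

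*If $n$ is prime and $q>c(n)$ is a prime power, then the Singer cycle $GL_1(q^n)\le GL_n(q)$ has the id property.*

**Theorem 1.5.** *Let $\mathbf G$ be a simply connected Chevalley group over $\mathbb F_q$, acting irreducibly in dimension $n$ with restricted highest weight, and let $q>c(n)$. Suppose that, over $\overline{\mathbb F}_q$, a Borel subgroup fixes exactly one $k$-dimensional subspace $U$. Let $\omega$ be the weight of $\Lambda^kU$. Then the image of $\mathbf G(\mathbb F_q)$ has the $k$-id property if and only if no prime divisor of $q-1$ divides $\omega$ in the weight lattice.*

For example, $E_8(q)$ acting on its Lie algebra has the $6$-id property for all large $q$.

We do not solve the problem for all abstract linear groups. In particular, Theorem 1.4 does not cover non-prime fields or groups of bounded projective order. In prime dimension it does not decide all subgroups of $\Gamma L_1(p^n)$.

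The subject goes back to the theorems of Howie [7] and Erdos [5] that singular transformations of a finite set, and singular matrices, are products of idempotents. Araújo, Mitchell and Schneider [3] found the permutation groups with the id property, and [2] refined this to a fixed rank. On the linear side, Araújo and Silva [4] studied semigroups of matrices closed under conjugation by $GL(V)$. Putcha [13] decided when the non-units of a reductive monoid with zero are products of idempotents. There the singular elements lie in the closure of the group, whereas our $t$ is arbitrary.

The $k$-ut property was introduced by Nakamoto and Omoda [10] under the name *$k$-thickness*. In [11] they showed that a representation of a connected complex semisimple group is $k$-thick for all $k$ if and only if it is irreducible and its weights are multiplicity-free and totally ordered. They also classified these representations. So the list in Theorem 1.1 is, over $\mathbb C$, their list. What we add is idempotent generation, a fixed rank, positive characteristic, disconnected groups, and the finite results.

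Section 2 translates the problem into one about a graph and a group, following Graham's description [6] of the products of idempotents in a $0$-simple semigroup. Section 3 treats degeneration and rank $1$. Section 4 contains the main step, whose use of curvature is modelled on the Ambrose–Singer theorem [1]. Theorems 1.1–1.3 are proved in Section 5, and Theorems 1.4 and 1.5 in Sections 6 and 7. Section 8 lists some problems.

## 2 The Houghton graph

Maps act on the left. A *$k$-pair* $(U,W)$ consists of a subspace $U$ of dimension $k$ and a subspace $W$ of codimension $k$. Its *Houghton graph* $\Gamma(G,U,W)$ is the bipartite graph on the disjoint union of the orbits $GU$ and $GW$ in which complementary subspaces are joined.

An edge $\{U',W'\}$ gives an isomorphism $U'\to V/W'$. Composing these maps and their inverses along a walk gives the *transport* along that walk. The transports along closed walks at $U$ form the *holonomy group* $H(G,U,W)\le GL(U)$. Call the pair *good* for $G$ if the graph is connected and the holonomy group is $GL(U)$.

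Suppose that $V=U\oplus W$, and let $e$ be the projection onto $U$ along $W$. Put
$$M(g)=eg|_U,\qquad D(g)=D_{U,W}(g)=\det M(g).$$
Then $gU$ and $hW$ are joined if and only if $D(h^{-1}g)\ne0$. The closed walk $g_0U,h_1W,g_1U,\dots,h_mW,g_mU$, with $g_0=g_m=1$, has transport
$$M(h_m^{-1}g_m)^{-1}M(h_m^{-1}g_{m-1})\cdots M(h_1^{-1}g_1)^{-1}M(h_1^{-1}g_0).\tag{1}$$
For an arbitrary $k$-pair, $D_{U,W}$ is defined up to a scalar by using any identification of $V/W$ with $U$.

**Lemma 2.1.**

1. *If $G$ has the $k$-id property, then all $k$-pairs are good for $G$.*
2. *If all $k$-pairs are good for $G$, they are good for every overgroup of $G$.*
3. *Suppose that all $k$-pairs are good for $G$. Suppose also that $K$ is finite, or that $G$ contains a connected algebraic group $G_1$ with $H(G_1,U,W)=GL(U)$ for all complementary $k$-pairs. Then $G$ has the $k$-id property.*

*Proof.* (1) Let $t$ have image $U$ and kernel $W$. Every element of $\langle G,t\rangle$ of rank $k$ has image in $GU$ and kernel in $GW$. Write $t=e_1\cdots e_m$, with $e_i$ idempotents of $\langle G,t\rangle\setminus G$. Each $e_i$ has rank $k$, say with image $U_i$ and kernel $W_i$. Then
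$$W=W_m,\ U_m,\ W_{m-1},\ \dots,\ W_1,\ U_1=U$$
is a walk, and its transport is the isomorphism $V/W\to U$ induced by $t$. This isomorphism is arbitrary, so the holonomy group is $GL(U)$. Applying the argument to all pairs $(gU,hW)$ shows that the graph is connected.

(2) The graph of the overgroup contains the connected graph $\Gamma(G,gU,hW)$ for all $g,h$ in the overgroup, and its holonomy group contains that of $G$.

(3) Let $t$ have rank $k$, image $U$ and kernel $W$. Replacing $t$ by a suitable $gt$, we may assume $V=U\oplus W$. Let $\Sigma\subseteq GL(U)$ be the semigroup of restrictions to $U$ of the elements of $\langle G,t\rangle$ with image $U$ and kernel $W$. It contains $t_U=t|_U$, and every product
$$t_UM(g_1)t_U\cdots M(g_m)t_U$$
with invertible factors. We claim that $\Sigma$ is a group containing every invertible $M(g)$. This is clear if $K$ is finite.

Otherwise let $X=\{t_UM(g):g\in G_1,\ D(g)\ne0\}$, an irreducible constructible set. Choose $m$ such that $Y=\overline{X^m}$ and $\overline{X^{m+1}}$ have the same dimension. Then $xY=\overline{X^{m+1}}$ for all $x\in X$, so $x^{-1}x'Y=Y$ for all $x,x'\in X$. By (1), $Y$ is invariant under left multiplication by $H(G_1,U,W)=GL(U)$. Thus $X^m$ contains a dense open set, and $X^{2m}=GL(U)$. This proves the claim.

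If $gU$ and $hW$ are complementary, the corresponding projection is $gM(h^{-1}g)^{-1}eh^{-1}$, which lies in $\langle G,t\rangle$ by the claim. Since the pair is good, any map with image in $GU$ and kernel in $GW$ is induced by the transport along a walk. It is therefore a product of these projections. This applies to the maps $gth$, which generate $\langle G,t\rangle\setminus G$. ∎

**Lemma 2.2.** *If $\Gamma(G,U,W)$ is connected for all $k$-pairs, then $G$ is irreducible and primitive.*

*Proof.* Suppose that $G$ fixes a subspace of dimension $d$, with $0<d<n$. Choose $U$ and $W$ meeting it in dimensions $\min(k,d)$ and $\min(n-k,d)$. These numbers have sum greater than $d$, so the graph has no edges.

Suppose that $G$ permutes the summands of $V=\bigoplus V_i$, of which there are at least two. Label a subspace $U=\bigoplus U_i$, where $U_i\subseteq V_i$, by the vector $(\dim U_i)$. Label $W=\bigoplus W_i$ by $(\dim V_i/W_i)$. Adjacent vertices have equal labels. Since $0<k<n$, we can choose $U$ and $W$ with different labels, and the graph is then disconnected. ∎

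## 3 Algebraic groups, and the case $k=1$

In Sections 3–5 the field is algebraically closed. Closures of orbits are taken in Grassmannians.

**Lemma 3.1.** *Let $G$ be a connected algebraic group.*

1. *If $\Gamma(G,U,W)$ has an edge, then it is connected and $H=H(G,U,W)$ is closed and connected. Moreover, the products of $k^2$ transports along closed walks of length $6$ at $U$ are dense in $H$.*
2. *If some pair $(U',W')\in\overline{GU}\times\overline{GW}$ is good, then $(U,W)$ is good.*

*Proof.* (1) The neighbours of a vertex form a dense open subset of the other orbit. So any finitely many vertices on one side have a common neighbour, and the graph is connected.

Given a closed walk $U=U_0,W_1,U_1,\dots,U_m=U$, choose a common neighbour $W^*$ of the $U_i$. The transport is then the product of the transports along the walks
$$U,\ W^*,\ U_{i-1},\ W_i,\ U_i,\ W^*,\ U.$$
Closed walks of length $6$ are parametrized by an open subset of $G^5$. Their transports therefore form an irreducible constructible set $X$ which contains $1$ and generates $H$. The irreducible sets $\overline{X^j}$ increase and stabilize by $j=k^2$. Their limit is a closed connected group. Since $H$ contains a dense open subset of this group, it is the whole group.

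(2) Complementarity is an open condition, so $\Gamma(G,U,W)$ has an edge. Form the analogous graph on $\overline{GU}\sqcup\overline{GW}$. Its closed walks of a given length at $U$ form an irreducible variety, in which the walks of $\Gamma(G,U,W)$ are dense. As $H$ is closed, the larger graph has the same holonomy group at $U$. In the larger graph $U$ and $U'$ have a common neighbour, so $H$ contains a conjugate of $H(G,U',W')$. ∎

**Lemma 3.2.** *Let $G$ be a connected algebraic group, and let $V=U\oplus W$ with projection $e$ onto $U$. Let $a(s)$ and $b(s)$ be curves in $G$ with $a(0)=b(0)=1$, such that*
$$(1-e)a(s)e=s^i\phi+O(s^{i+1}),\qquad e\,b(s)(1-e)=s^j\psi+O(s^{j+1}).$$
*Then $\psi\phi|_U$ lies in the Lie algebra of $H=H(G,U,W)$.*

*Proof.* Near $s=0$, the space $a(s)U$ is the graph of a map $A(s):U\to W$, and $b(s)W$ is the graph of a map $A'(s):W\to U$. These have leading terms $s^i\phi$ and $s^j\psi$. The walk $U,W,a(s)U,b(s)W,U$ has transport
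$$1-A'(s)A(s)=1-s^{i+j}\psi\phi+O(s^{i+j+1}).$$
Substituting this in any polynomial vanishing on $H$ shows that the differential of the polynomial at $1$ vanishes on $\psi\phi$. ∎

For permutation groups, connectedness of the Houghton graphs in the lowest interesting rank is the road closure property of [2]. For linear groups it is just primitivity.

**Proposition 3.3.** *An algebraic group $G$ has the $1$-id property if and only if it is irreducible and primitive and $G^\circ$ is not scalar.*

*Proof.* If $G^\circ$ is scalar, then every Houghton graph is finite, and every holonomy group is finitely generated. Since $GL_k(K)$ is not finitely generated, $G$ has the $k$-id property for no $k$. Together with Lemmas 2.1 and 2.2, this proves necessity.

Conversely, assume the conditions and take a $1$-pair. By irreducibility every vertex has a neighbour. Let $V_i$ be the span of the lines in the $i$th component of the graph. Each hyperplane in that component contains $V_j$ for all $j\ne i$. So if $\sum v_i=0$ with $v_i\in V_i$, then each $v_i$ lies in every hyperplane of $GW$, and hence is zero. Thus $V=\bigoplus V_i$, and by primitivity the graph is connected.

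For a complementary pair, $H(G^\circ,U,W)$ is $K^*$ or trivial, by Lemma 3.1. If it is trivial, then (1) gives $D(gh)=D(g)D(h)$ on $G^\circ$. So a character of $G^\circ$ is a matrix coefficient of $V$, and $V$ has a $1$-dimensional $G^\circ$-composition factor. By Clifford's theorem and primitivity, $G^\circ$ is scalar, a contradiction. Now apply Lemma 2.1(3). ∎

## 4 One Borel-stable subspace

A connected irreducible algebraic group is reductive. Fix a maximal torus $T$, opposite Borel subgroups $B$ and $B^-$ containing it, and root subgroups $x_\alpha(s)$. Order weights by dominance. We use the following standard facts [8, II.2].

- There is a unique $B$-stable line $\langle v_+\rangle$ in $V$, and $B^-v_+$ spans $V$.
- There is a unique $B^-$-stable line $\langle\ell_+\rangle$ in $V^*$, and $B\ell_+$ spans $V^*$. We take $\ell_+(v_+)=1$.
- There is a nondegenerate *contravariant form* on $V$, for which distinct weight spaces are orthogonal and $x_\alpha(s)$ is adjoint to $x_{-\alpha}(s)$.

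List the weights in any order in which larger weights come first. Take the weight spaces in that order, the last possibly only in part, until dimension $k$ is reached. The result is $B$-stable, and we call it an *initial subspace*.

**Theorem 4.1.** *Let $G$ be connected and irreducible, and let $0<k<n$. If $B$ fixes exactly one subspace of dimension $k$, then all $k$-pairs are good for $G$.*

*Proof.* Let $U$ be this subspace. Every initial subspace equals $U$. So $U$ is a sum of whole weight spaces. If $W$ is the sum of the other weight spaces, then
$$\text{every weight of }U\text{ is greater than every weight of }W.\tag{2}$$
Indeed, otherwise some listing would put a weight of $W$ before a weight of $U$.

The contravariant form shows that $W$ is the only $B^-$-stable subspace of codimension $k$. By Borel's fixed point theorem, the orbit closures of any $k$-pair contain $U$ and $W$ respectively. By Lemma 3.1, it is enough to show that $H=H(G,U,W)$ is $GL(U)$.

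*Step 1: the boundary between $U$ and $W$.* For a simple root $\alpha$, an *$\alpha$-string* is the sum of the weight spaces belonging to one coset of $\mathbb Z\alpha$. Call it *cut* if it meets both $U$ and $W$ nontrivially. As $U$ is not $G$-stable, some $\alpha$-string $X$ is cut, for some simple $\alpha$. Let $\mu$ be the lowest weight of $X\cap U$, and $\nu=\mu-i\alpha$ the highest weight of $X\cap W$.

Let $\eta$ be a weight outside $X$, and write $\eta-\mu$ in terms of simple roots. The coefficients of the roots other than $\alpha$ are not all zero. By (2), they are all nonnegative if $\eta$ belongs to $U$, and all nonpositive if $\eta$ belongs to $W$. These coefficients are constant on each string, so $X$ is the only cut $\alpha$-string. Moreover, the sum $U^+$ of the strings contained in $U$ is $B$-stable, and $x_\beta(s)-1$ maps $X$ into $U^+$ for every positive root $\beta\ne\alpha$.

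Let $\psi:V_\nu\to V_\mu$ be the coefficient of $s^i$ in $x_\alpha(s)$. Suppose that $\psi$ maps a line $L\subseteq V_\nu$ into a hyperplane $L'\subset V_\mu$. Replacing the summand $V_\mu$ of $U$ by $L'\oplus L$ then gives a second $B$-stable subspace of dimension $k$. So no such $L$ and $L'$ exist. This forces
$$\dim V_\mu=\dim V_\nu=1,\qquad\psi\ne0.$$
The adjoint $\phi:V_\mu\to V_\nu$ of $\psi$ is also nonzero. It is the coefficient of $s^i$ in $x_{-\alpha}(s)$.

*Step 2: an element of rank one.* Apply Lemma 3.2 with $a(s)=x_{-\alpha}(s)$ and $b(s)=x_\alpha(s)$. Any pair of weights of $X$ on opposite sides of the cut, other than $(\mu,\nu)$, differ by more than $i\alpha$. So the leading terms are $s^i\phi$ and $s^i\psi$, extended by zero. Hence $\mathfrak h=\mathrm{Lie}(H)$ contains the projection $v\otimes\ell$ of $U$ onto $V_\mu$, where $v\in V_\mu$ and $\ell(v)=1$.

*Step 3: the whole Lie algebra.* The group $B$ fixes the vertex $U$, and $B^-$ fixes the vertex $W$. So $\mathfrak h$ is normalized by $B$ acting on $U$, and by $B^-$ acting on $V/W\cong U$.

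By (2), $\mu$ is a minimal weight of $U$. Therefore $\ell$ is an eigenvector of $B$ in $U^*$, and $v$ is an eigenvector of $B^-$ in $V/W$. The span of $Bv$ contains $v_+$. The span of $B^-\ell$ in $(V/W)^*\subseteq V^*$ contains $\ell_+$. Conjugating, we find that $v_+\otimes\ell$ and $v\otimes\ell_+$ lie in $\mathfrak h$. If $\mu$ is not the highest weight, their bracket is
$$v_+\otimes\ell_+-v\otimes\ell.$$
So in all cases $v_+\otimes\ell_+\in\mathfrak h$.

Conjugation by $B^-$ now gives $U\otimes\ell_+\subseteq\mathfrak h$. Conjugation by $B$ then gives $U\otimes U^*\subseteq\mathfrak h$. Thus $\dim H=k^2$, and $H=GL(U)$. ∎

## 5 The classification of algebraic groups

**Proposition 5.1.** *Let $G$ be an algebraic group with $G^\circ$ not scalar, and let $2\le k\le n-2$. Suppose that $\Gamma(G,U,W)$ is connected for all $k$-pairs. Then $G^\circ$ is irreducible, its derived group is simple, and $B$ fixes exactly one subspace of dimension $k$.*

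*Proof.* By Lemma 2.2 and Clifford's theorem, $G^\circ$ is reductive and $V$ is a sum of isomorphic irreducible $G^\circ$-modules. Let $N_0$ be the stabilizer in $G$ of the pair $(B,T)$, so that $G=G^\circ N_0$.

Let $U$ be $B$-stable and $W$ be $B^-$-stable. The orbit $G^\circ U$ contains only one $B$-stable subspace, and similarly for $W$. Since $B^-B$ is dense, there is an edge between $G^\circ U$ and $G^\circ W$ if and only if $V=U\oplus W$. So contracting the $G^\circ$-orbits in $\Gamma(G,U,W)$ gives $\Gamma(N_0,U,W)$, which is therefore connected. Along an edge $\{U',W'\}$ of this graph, $U'$ and $V/W'$ have the same $T$-character. Fixing $W$ and varying $U$, we conclude that
$$\text{all }B\text{-stable subspaces of dimension }k\text{ have the same character.}\tag{3}$$

Choose a simple normal subgroup $G_1$ of $G^\circ$; one exists because $G^\circ$ is not scalar. Write $V=V_1\otimes V_2$, where $G_1$ is irreducible on $V_1$ and trivial on $V_2$, and $G^\circ\le G_1\otimes GL(V_2)$. Put $d=\dim V_1\ge2$, and suppose that $d'=\dim V_2\ge2$.

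Take $B$-stable flags $(F_j)$ in $V_1$ and $(\langle w_1,\dots,w_i\rangle)$ in $V_2$. We may arrange that the weights of the first flag, paired with a regular dominant cocharacter of $G_1$, take values
$$h_1>h_2\ge\dots\ge h_{d-1}>h_d.$$
Each partition $(k_1,\dots,k_{d'})$ of $k$ with parts at most $d$ gives a $B$-stable subspace $\bigoplus F_{k_i}\otimes w_i$. By (3), the sum $\sum_i(h_1+\dots+h_{k_i})$ does not depend on the partition.

Start with the partition $(d,\dots,d,j,0,\dots,0)$, where $0\le j<d$, and change it as follows.

- If it has a part $d$ and a part $0$, move one unit from the last part $d$ to the first part $0$.
- If it has no part $d$, replace $(k)$ by $(k-1,1)$. Here $k\ge2$.
- If it has no part $0$, replace the final $(d,j)$ by $(d-1,j+1)$. Here $d-j=n-k\ge2$.

In each case the sum strictly increases, a contradiction. So $d'=1$, and $G^\circ$ is irreducible with simple derived group.

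If an initial subspace is a sum of whole weight spaces, then (3) gives uniqueness. Otherwise it has the form $U^+\oplus Y$, where $U^+$ is a sum of whole weight spaces and $0\ne Y\subsetneq V_\mu$. By (3), the group $N_0$ fixes the character of this subspace, and hence fixes $\mu$ and $U^+$. Let $W^-$ be the sum of the remaining weight spaces.

Apply the second paragraph to the pairs $(U^+\oplus Y,\ Y'\oplus W^-)$, for all $Y,Y'\subset V_\mu$ of the appropriate dimensions. By Lemma 2.2, $N_0$ is irreducible and primitive on $V_\mu$. But the elements of $N_0$ inducing the trivial automorphism of the Dynkin diagram act on $V_\mu$ as scalars. So, modulo scalars, the induced group is a section of $S_3$. It therefore has an abelian normal subgroup of index at most $2$, which is scalar by primitivity. Hence the induced group is abelian and $\dim V_\mu=1$, a contradiction. ∎

*Proof of Theorem 1.2.* Condition (4) implies (1) and (2), by Theorem 4.1 and Lemma 2.1. Condition (2) implies (3), by Lemma 2.1(1).

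If (3) holds, then $G^\circ$ is not scalar, and its graphs are connected by Lemma 3.1. So Proposition 5.1 gives (4). If (1) holds, then $G^\circ$ is not scalar, as in the proof of Proposition 3.3, and Proposition 5.1 again gives (4). ∎

The *labels* of a weight are its pairings with the simple coroots. We number simple roots $\alpha_i$ and fundamental weights $\omega_i$ as in Bourbaki.

**Lemma 5.2.** *Let $\lambda$ be a fundamental weight of a simple group of rank at least $2$. Suppose that no weight in its Weyl orbit has two positive labels. Then $\lambda$ is the highest weight of the natural module of type $A_l$ (or its dual), $B_l$ or $C_l$, or the type is $G_2$.*

*Proof.* Start at the node of $\lambda$ and walk along the diagram, reflecting in each node visited. After each reflection, all unvisited neighbours of the current node have positive labels. So does the previous node, if the bond just crossed is multiple. Hence the diagram is a path beginning at the node of $\lambda$, and only its last bond can be multiple. ∎

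*Proof of Theorem 1.1.* Suppose that $G$ has the id property. Then $G^\circ$ is irreducible. This follows from Theorem 1.2 if $n\ge4$, and from Proposition 3.3 and Clifford's theorem if $n\le3$. Moreover $B$ fixes exactly one subspace of each dimension, this being automatic for dimensions $1$ and $n-1$. By (2), the weights are totally ordered.

The module $V$ is not a tensor product of two modules of dimension at least $2$, since $B$ would then fix two planes. So the derived group is simple. If $p>0$, Steinberg's tensor product theorem allows us to assume that the highest weight $\lambda$ is restricted, since a Frobenius twist does not change the image. In rank $1$ we obtain case (4).

In higher rank, no weight has two positive labels, since its two reflections would be incomparable. So $\lambda=m\omega_i$. If $m\ge2$ and $j$ is a neighbour of $i$, then $\lambda-2\alpha_i$ and $s_j(\lambda-\alpha_i)$ are incomparable weights. Thus $m=1$, and Lemma 5.2 applies.

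For $p=2$, the image of $B_l$ on its irreducible module of highest weight $\omega_1$ is $Sp_{2l}$. For $p=3$, the two fundamental modules of $G_2$ have the same image. For $p\ne3$, the second fundamental module of $G_2$ is the adjoint module, in which the two simple roots are incomparable weights. This leaves the stated list.

Conversely, in each listed module the weights have multiplicity $1$ and form a chain. Consecutive weights lie in a string for a simple root. That string is either $2$-dimensional, or the module $S^2$ with $p\ne2$, or the module in case (4). In each case the root subgroup carries the lower weight space nontrivially to the higher one. So $B$ fixes exactly one subspace of each dimension, and Theorem 4.1 and Lemma 2.1 apply. ∎

The *level* of a weight is the number of simple roots that must be subtracted from the highest weight to obtain it. Let $V(h)$ be the sum of the weight spaces of level $h$.

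*Proof of Theorem 1.3.* The dual module is the twist of $V$ by an automorphism preserving $B$. So condition (4) of Theorem 1.2 is the same for $k$ and $n-k$. We claim that, for $V$ irreducible and $k\le n/2$, it holds if and only if
$$\dim V(0)=\dots=\dim V(k-1)=1.$$

Suppose that these dimensions are $1$. Any weight vector can be raised to $v_+$ by simple root vectors, one level at a time. So a $B$-stable subspace containing a weight vector of level at least $k$ has dimension greater than $k$. This gives uniqueness.

Conversely, let $U$ be the unique $B$-stable subspace of dimension $k$. By (2), $U=V(0)\oplus\dots\oplus V(a)$ for some $a$. Any weight $\mu$ of level $a$ and any weight $\nu$ of level $a+1$ differ by a simple root, and both have multiplicity $1$ by Step 1 of Theorem 4.1.

Suppose that there are distinct weights $\mu,\mu'$ of level $a$ and distinct weights $\nu,\nu'$ of level $a+1$. Then
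$$(\mu-\nu)+(\mu'-\nu')=(\mu-\nu')+(\mu'-\nu)$$
contradicts the independence of the simple roots. So $V(a)$ or $V(a+1)$ has dimension $1$. By the representation theory of a principal $\mathfrak{sl}_2$, the sequence $\dim V(h)$ is symmetric and unimodal. As $k\le n/2$, it does not decrease up to $h=a+1$. The claim follows.

It remains to count the number $\tau$ of initial levels of dimension $1$; the groups of Theorem 1.1 need no further discussion. We have $\tau\ge2$ exactly when $\lambda=m\omega_i$. Level $2$ then consists of the weights $\lambda-\alpha_i-\alpha_j$, for $j$ adjacent to $i$, together with $\lambda-2\alpha_i$ if $m\ge2$. So in rank at least $2$ we have $\tau=2$, unless $m=1$ and $i$ is an end node.

For an end node in a simply laced diagram, the successive weights are obtained by subtracting the simple roots along the path from that node. If the branch node is the $c$th node of the path, then $\tau=c+1$. This gives the entries of types $D$ and $E$.

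For $\omega_l$ in types $B_l$ and $C_l$, with $l\ge3$, we subtract $\alpha_l,\alpha_{l-1}$ and then have two choices, so $\tau=3$. For either end of $F_4$, we subtract three simple roots before there is a choice, so $\tau=4$. The adjoint module of $G_2$ has one root of each height $5,4,3,2$ and two of height $1$, so $\tau=4$. ∎

**Remark.** Characteristic zero is needed in this argument. For $p=3$, consider $SL_3$ on the $7$-dimensional quotient of its Lie algebra by the centre. Both simple root vectors act nontrivially on the zero weight space, so the span of the positive root spaces is the only $B$-stable subspace of dimension $3$. There are two of dimension $2$. So this group has the $3$-id property but not the $2$-id property.

## 6 Finite groups: positive results

Bold letters now denote algebraic groups over $\mathbb F_q$. We use the Lang–Weil estimates [9], for varieties given by boundedly many polynomials of bounded degree in boundedly many variables. Such a variety of dimension $d$ has $O(q^d)$ rational points, and $(1+O(q^{-1/2}))q^d$ if it is defined over $\mathbb F_q$ and geometrically irreducible.

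In this section $\mathbf G$ is one of the following:

- a Chevalley group as in Theorem 1.5;
- the group $\mathrm{Spin}_n^-$ on its natural module, with $q$ odd;
- the torus whose rational points form the Singer cycle.

For fixed $n$ there are only finitely many types and restricted highest weights, since the rank and all labels are less than $n$. So the varieties and morphisms below have complexity bounded in terms of $n$.

**Proposition 6.1.** *Let $q>c(n)$, and let $(U,W)$ be a $k$-pair over $\mathbb F_q$ which is good for $\mathbf G$ over $\overline{\mathbb F}_q$. Suppose that, for each prime $r\mid q-1$, the function $D_{U,W}$ vanishes on some irreducible divisor with multiplicity not divisible by $r$. Then the pair is good for $\mathbf G(\mathbb F_q)$.*

*Proof.* Every dense open subset of $\mathbf G$ of bounded complexity has rational points. So any two vertices on one side of the finite graph have a common neighbour. The graph is therefore connected, and we may assume $V=U\oplus W$.

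By Lemma 3.1(1), formula (1) gives a dominant morphism from an open subset of $\mathbf G^{5k^2}$ to $GL_k$. It sends rational points into the finite holonomy group $H$. Outside a proper closed subset of bounded complexity, its fibres have the generic dimension. Counting points shows that $|H|$ is at least a positive constant times $q^{k^2}$.

Thus $H$ has bounded index in $GL_k(q)$. For large $q$, the group $SL_k(q)$ has no proper subgroup of bounded index, so $H\ge SL_k(q)$. If $H\ne GL_k(q)$, then all determinants in $H$ are $r$th powers, for some bounded prime $r\mid q-1$.

The transport along $U,W,gU,hW,U$ has determinant
$$\Delta(g,h)=\frac{D(h^{-1}g)}{D(h^{-1})D(g)}.$$
If $D$ vanishes to order $m$ on an irreducible divisor $Y$, then $\Delta$ has a pole of order $m$ on $Y\times\mathbf G$. Choose $Y$ with $r\nmid m$. Then the variety $y^r=\gamma\Delta(g,h)$ is geometrically irreducible for every $\gamma\in\mathbb F_q^*$. Take $\gamma$ not an $r$th power. A rational point with $y\neq0$ gives a value of $\Delta$ which is not an $r$th power, a contradiction. ∎

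The next lemma holds for any simply connected semisimple group $\mathbf G$ over $\mathbb F_q$, with $B$ and $T$ defined over $\mathbb F_q$.

**Lemma 6.2.** *Let $U_0$ and $W_0$ be complementary subspaces, stable under $B$ and $B^-$ respectively. Let $\omega$ be the weight of $\Lambda^kU_0$, and let $r$ be a prime.*

1. *Suppose that $(U_0,W_0)\in\overline{\mathbf GU}\times\overline{\mathbf GW}$, and that all multiplicities in the divisor of $D_{U,W}$ are divisible by $r$. Then $D_{U,W}=F^r$ for a regular function $F$, and $\omega=r\omega'$ for a weight $\omega'$. If $F(zx)=\chi(z)F(x)$ for all central $z$, then $\chi$ is the restriction of $\omega'$ to the centre.*
2. *If $U_0,W_0$ are defined over $\mathbb F_q$, and $r$ divides both $q-1$ and $\omega$, then $(U_0,W_0)$ is not good for $\mathbf G(\mathbb F_q)$.*

*Proof.* (1) The coordinate ring of $\mathbf G$ over $\overline{\mathbb F}_q$ is a unique factorization domain whose units are constant. So $D_{U,W}=F^r$. Let $\mathcal C$ be the finite-dimensional span of the two-sided translates of $F$. The $r$th powers of elements of $\mathcal C$ form a closed cone, because $\mathbb P(\mathcal C)$ is complete. This cone contains each $D_{gU,hW}$, and hence $D_{U_0,W_0}$.

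Write $D_{U_0,W_0}=F_0^r$ with $F_0\in\mathcal C$. Since $D_{U_0,W_0}$ is a semi-invariant of $B^-\times B$ of weight $\omega$, the function $F_0$ is a semi-invariant of weight $\omega/r$. The last assertion holds because the centre acts on all of $\mathcal C$ by $\chi$.

(2) Let $F_0$ be the highest weight matrix coefficient of weight $\omega/r$, with $F_0(1)=1$. It is defined over $\mathbb F_q$, and $D_{U_0,W_0}=F_0^r$, as one checks on $B^-B$. By (1) of Section 2, every element of the holonomy group has determinant an $r$th power. ∎

*Proof of Theorem 1.5.* Combine Theorem 4.1, Proposition 6.1 and Lemmas 6.2 and 2.1. ∎

For the Lie algebra of $E_8$, the structure constants are $\pm1$ and the Cartan matrix is unimodular. So the uniqueness argument in the proof of Theorem 1.3 works in every characteristic. For $k=6$ we have $\omega=\omega_2+\omega_3$, which justifies the example in the introduction.

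**Proposition 6.3.** *For $q>c(n)$, the groups $SL_n(q)$ and $Sp_n(q)$ have the id property. So does $\Omega_n^-(q)$, for $q$ odd and $n\ge4$ even.*

*Proof.* For $SL_n$ and $Sp_n$, every weight $\omega$ in Theorem 1.5 is fundamental.

Let $n=2l$ and $\mathbf G=\mathrm{Spin}_n^-$, so that the image of $\mathbf G(\mathbb F_q)$ is $\Omega_n^-(q)$. If $k\ne l$, then $B$ fixes a unique subspace of dimension $k$, and $\omega$ is fundamental or equal to $\omega_{l-1}+\omega_l$. So Theorem 4.1, Lemma 6.2 and Proposition 6.1 show that all $k$-pairs are good.

Let $k=l$, and let $(U,W)$ be a pair over $\mathbb F_q$. Neither subspace is totally singular. Over $\overline{\mathbb F}_q$, choose a hyperbolic basis $e_i,f_i$. By Witt's theorem, each of $U$ and $W$ is $SO_n$-conjugate to a space
$$\langle e_1,\dots,e_a,\ e_{a+1}+f_{a+1},\dots,e_l+f_l\rangle,\qquad a<l.$$
Taking limits under the torus, we see that their orbit closures contain the orbit with $a=l-1$. In particular they contain
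$$U_1=\langle e_1,\dots,e_{l-1},e_l+f_l\rangle,\qquad W_1=\langle f_1,\dots,f_{l-1},e_l-f_l\rangle.$$

The stabilizer of $e_l-f_l$ is $SO_{2l-1}$, acting on $V'=(e_l-f_l)^\perp$. Its holonomy group for $(U_1,W_1)$ is that of the pair $(U_1,W_1\cap V')$ in $V'$. This is $GL(U_1)$, by Theorem 1.1 and Lemma 2.1(1). So $(U,W)$ is good for $\mathbf G$, by Lemma 3.1.

Further limits give two complementary pairs of totally singular subspaces, stable under $B$ and $B^-$, with weights $2\omega_{l-1}$ and $2\omega_l$. If the divisor hypothesis of Proposition 6.1 fails, Lemma 6.2 gives $r=2$ and $D_{U,W}=F^2$. The centre of $\mathbf G$ acts on $V$ by $\pm1$, so $F$ is an eigenvector for it. Then $\omega_{l-1}$ and $\omega_l$ agree on the centre, which is false. So Proposition 6.1 applies, and Lemma 2.1 finishes the proof. ∎

**Proposition 6.4.** *If $n$ is prime and $q>c(n)$, the Singer cycle in $GL_n(q)$ has the id property.*

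*Proof.* Over $\overline{\mathbb F}_q$, the torus $\mathbf G$ is the full diagonal group in a basis $b_1,\dots,b_n$ which Frobenius permutes cyclically. Let $(U,W)$ be a $k$-pair over $\mathbb F_q$. As $g$ runs over the Singer cycle, the average number of nonzero vectors in $gU\cap W$ is
$$\frac{(q^k-1)(q^{n-k}-1)}{q^n-1}<1.$$
So we may assume $V=U\oplus W$.

For generic $g\in\mathbf G$, let $e$ be the projection onto $gU$ along $W$, and put $f=1-e$. Let $I$ be the set of pairs $(i,j)$ for which the entry $f_{ij}$ is a nonzero function of $g$. By Frobenius, $I$ is invariant under the cyclic shift. It contains an off-diagonal pair, since $W$ cannot be a coordinate subspace.

Let $E_m$ be the $m$th diagonal matrix unit. Replacing $g$ by $(1+sE_m)g$ changes $e$ by $sfE_me+O(s^2)$. So for $m\ne j$ the corresponding derivative of $f_{ij}$ is $f_{im}f_{mj}$. Thus $I$ is a transitive relation. As $n$ is prime, $I$ contains all pairs.

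Choose $g$ with all $f_{ij}\ne0$. By Lemma 3.2, the Lie algebra of $H(\mathbf G,gU,W)$ contains the maps
$$eE_ifE_je=f_{ij}\,(eb_i)\otimes(b_j^*e).$$
These span $\mathrm{End}(gU)$, so the pair is good for $\mathbf G$.

By the Cauchy–Binet formula, $D$ is homogeneous of degree $k$ and has degree at most $1$ in each diagonal entry. Its set of monomials is invariant under the cyclic shift, so it is not a single monomial. Hence $D$ vanishes to order $1$ on some divisor of the torus. Apply Proposition 6.1 and Lemma 2.1. ∎

## 7 Groups over prime fields

We now prove Theorem 1.4. Its positive assertions follow from Propositions 6.3 and 6.4 and Lemma 2.1. For the converse, let $G$ satisfy the hypotheses of its first paragraph and have the id property. Since $G$ is large, so is $p$.

*Step 1: normal subgroups.* We claim that every normal subgroup $L$ of $G$ is scalar or absolutely irreducible. By Lemma 2.2, $V$ is a homogeneous $L$-module. The centre $E$ of $\mathrm{End}_L(V)$ is a field, and $G$ is semilinear over it.

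The group $G$ cannot be semilinear over a field of degree $b$ with $1<b<n$. For if it were, take a line $U$ and a hyperplane $W$ over that field. All transports would be linear over it, and the holonomy group would lie in $GL_1(p^b)\ne GL_b(p)$. With our hypothesis for prime $n$, this shows that $E=\mathbb F_p$.

So $V=V_1\otimes V_2$, with $L$ absolutely irreducible on $V_1$ and trivial on $V_2$, and $G\le GL(V_1)\otimes GL(V_2)$. Suppose that both factors have dimension at least $2$. Take
$$U=v\otimes\langle w,w'\rangle,\qquad W=\text{the annihilator of }\langle\ell,\ell'\rangle\otimes m,$$
where $m\in V_2^*$. Every map $gU\to V/W$ has rank at most $1$, so the graph has no edges. This proves the claim.

*Step 2: an algebraic group.* If $p\nmid|G|$, Jordan's theorem gives an abelian normal subgroup of bounded index. It is scalar by Step 1, contrary to the size of $G$. So the subgroup $G^+$ generated by the elements of order $p$ is nontrivial, and hence absolutely irreducible.

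Let $\mathbf X$ be the algebraic group generated by the one-parameter groups $\exp(s\log x)$, for $x\in G$ of order $p$. Nori's theorem [12, Theorem B] states that, for $p$ large in terms of $n$, the group $G^+$ is the subgroup of $\mathbf X(\mathbb F_p)$ generated by its unipotent elements.

The group $\mathbf X$ is irreducible and generated by unipotent subgroups, so it is semisimple. Thus $G^+$ is the image of $\mathbf G(\mathbb F_p)$, where $\mathbf G$ is the simply connected cover of $\mathbf X$. A subspace stable under $\mathrm{Lie}(\mathbf X)$ is stable under the exponentials generating $\mathbf X$. So $V$ is irreducible for the Lie algebra, and by Steinberg's theorem its highest weight $\lambda$ is restricted. There are finitely many possibilities for the type and for $\lambda$. Hence, for large $p$, the weights of $V$ are the same as in characteristic $0$.

Let $N$ be the normalizer of $\mathbf X$ in $GL_n(p)$. It contains $G$, so all pairs are good for $N$. Choose $B$ and $T$ over $\mathbb F_p$, and let $N_0$ be their stabilizer in $N$. By Lang's theorem $N=G^+N_0$. Let $\sigma$ denote the action of Frobenius on weights. It permutes the simple roots and fixes $\lambda$.

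*Step 3: the weights of each level form one $\sigma$-orbit.* Fix a level $h$. Write $V(h)=\bigoplus V_O$, where $O$ runs over the $\sigma$-orbits of weights of that level. Each $V_O$ is defined over $\mathbb F_p$, and $N_0$ permutes them. Suppose that there are at least two orbits.

Let $\mathcal U_O$ consist of the $G^+$-translates of the spaces
$$\bigoplus_{j<h}V(j)\ \oplus\ Y,$$
where $Y$ is a rational line in $V_O$. Let $\mathcal W_O$ consist of the $G^+$-translates of the spaces
$$Y'\ \oplus\ \bigoplus_{O'\ne O}V_{O'}\ \oplus\ \bigoplus_{j>h}V(j),$$
where $Y'$ is a rational hyperplane in $V_O$.

The displayed spaces are stable under the unipotent radicals of $B$ and $B^-$ respectively, and $T$ preserves each $V_O$. Since $B^-B$ is dense, no member of $\mathcal U_O$ is complementary to a member of $\mathcal W_{O'}$ when $O\ne O'$. On the other hand, each member of $\mathcal U_O$ has a complement in $\mathcal W_O$, and conversely.

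So the families for different $O$ are disjoint, they are permuted by $N$, and the index $O$ is constant along edges. A pair with different indices has a disconnected Houghton graph, a contradiction.

*Step 4: the possible modules.* If a weight $\eta$ has positive label at a simple root $\beta$, then $\eta-\beta$ is a weight. So the nodes where $\lambda$ has positive label form a single $\sigma$-orbit $J$.

Suppose that $|J|\ge2$. Level $2$ contains $\lambda-\beta-\gamma$ for all distinct $\beta,\gamma\in J$. By Step 3 it contains neither $\lambda-2\beta$, nor $\lambda-\beta-\delta$ with $\delta\notin J$. Every component of the diagram meets $J$, so $J$ is the whole diagram and all labels of $\lambda$ are $1$. Also $\langle\sigma\rangle$ is transitive on the $2$-subsets of $J$, so $|J|\le3$. The type is therefore $A_1^2$, $A_2$ or $A_1^3$. The first gives $G^+=\Omega_4^-(p)$.

Suppose that $J=\{\alpha_i\}$, so that the diagram is connected. In rank $1$ we have a symmetric power for $SL_2$. In higher rank $\lambda=\omega_i$, since otherwise level $2$ would contain the non-conjugate weights $\lambda-2\alpha_i$ and $\lambda-\alpha_i-\alpha_j$.

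If $\sigma=1$, no weight has two positive labels, and Lemma 5.2 applies. The adjoint module of $G_2$ is excluded by Step 3. So $\mathbf X$ is one of the groups of Theorem 1.1.

If $\sigma\ne1$, the diagram is simply laced. Walk from node $i$, subtracting each simple root visited, for as long as there is only one way to continue. All the nodes visited are fixed by $\sigma$. We therefore reach a $\sigma$-fixed weight whose positive labels lie on an orbit $J'$ with $|J'|\ge2$. Looking two levels further down, as for $J$, shows that $J'$ consists of end nodes.

This leaves two possibilities. The first is the natural module of type $D_l$, with $l\ge3$, and then $G^+=\Omega_n^-(p)$. The second is the adjoint module of $D_4$ with $\sigma$ of order $3$. It is excluded by Step 3, because the simple roots form two orbits.

*Step 5: the remaining groups fail.* In each of the following cases, let $U_0$ be the sum of the first $a$ levels, and $W_0$ the sum of the rest. The last column gives the weight $\omega$ of $\Lambda^kU_0$, where $k=\dim U_0$.

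| Module | $a$ | $\omega$ |
|---|---|---|
| natural, type $B_l$ with $l\ge2$ | $l$ | $2\omega_l$ |
| $G_2$, $n=7$ | $3$ | $2\omega_1$ |
| $S^m$ for $SL_2$, $m\ge2$ | $2$ | $(2m-2)\omega_1$ |
| adjoint, type $A_2$ | $2$ | $2(\omega_1+\omega_2)$ |
| type $A_1^3$, $n=8$ | $2$ | $2(\omega_1+\omega_2+\omega_3)$ |

Both subspaces are fixed by $N_0$, so the pair has the same Houghton graph for $N$ as for $G^+$. Since $p$ is odd, Lemma 6.2(2) shows that the pair is not good, a contradiction.

Hence $G^+$ is $SL_n(p)$, $Sp_n(p)$ or $\Omega_n^-(p)$. This proves Theorem 1.4. ∎

## 8 Problems

**Problem 8.1.** Extend Theorem 1.4 to all finite fields. Unitary groups and Suzuki groups will have to be decided, and by Theorem 1.5 the group $G_2(q)$ with $n=6$ appears for large even $q$.

**Problem 8.2.** For $n$ prime, which subgroups of $\Gamma L_1(q^n)$ have the id property?

**Problem 8.3.** Make Theorem 1.2 explicit in positive characteristic. The remark in Section 5 shows that there are examples not predicted by Theorem 1.3.

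**Problem 8.4.** For fixed $q$ and large $n$, which subgroups of $GL_n(q)$ have the id property?
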